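# Exact relation for the transverse-field resonances of Fe₈-type molecular clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resonances of Fe₈ in a transverse field have been interpreted by numerical diagonalization of $\mathcal H=-DS_z^2+ES_x^2-g\mu_B\mathbf H\cdot\mathbf S$. We show that, for every spin and every transverse field other than the quenching fields, $S_z$ is the commutator of $\mathcal H$ with an explicit triangular matrix. This gives an exact sum rule for the resonances and rigorous bounds that hold at $S=10$. At large $S$ it fixes the ratio of each low-lying splitting to its transition moment with exponentially small relative error. It also yields the splittings in closed form at any angle in the hard plane, and proves that the ground doublet of an oriented powder has exactly two absorption peaks.

PACS number(s): 75.45.+j

---

At low temperature an Fe₈ molecule behaves as a spin $S=10$ that tunnels between two easy directions. A field along the hard axis quenches the tunneling periodically, as predicted by Garg [1] and observed by Wernsdorfer and Sessoli [2]. Del Barco et al. [3] measured transverse-field resonances between 37 and 110 GHz and identified the tunnel splittings by numerical diagonalization. They explained the two peaks of an oriented powder by the computed angular dependence of the splitting. Coherence times have since been measured directly [4].

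Semiclassical formulas for the splittings, with prefactors, are known for fields along the principal axes [5–7]. For other directions in the hard plane there are instanton approximations [8,9]. That of Hu et al. [8] assumes a weak field and leaves a constant of order one in the prefactor. The exact results concern the fields at which the splittings vanish. Keçecioğlu and Garg [10] located all these points, and Ghassemi Tabrizi [11] recently constructed a hidden symmetry at each of them and proved that the intersections are conical. In this paper we obtain an exact relation at the remaining transverse fields, where the resonances are observed, and use it to determine the splittings with controlled errors.

We take the Hamiltonian

$$\mathcal H=-DS_z^2+ES_x^2-g\mu_BH(S_x\cos\varphi+S_y\sin\varphi),\tag{1}$$

with $D,E>0$ and integer or half-integer $S\ge1$. Put $K=D+E$, $\gamma=\sqrt{DK}$ and $J=S+\frac12$. We add a constant so that

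$$\mathcal H=KX^2+DY^2,\qquad X=S_x-s_x,\quad Y=S_y-s_y,\tag{2}$$

where $s_x=g\mu_BH_x/2K$ and $s_y=g\mu_BH_y/2D$. The levels are $\varepsilon_0\le\varepsilon_1\le\dots$, the eigenstates are $\psi_j$, and $z_{jk}=\langle\psi_j|S_z|\psi_k\rangle$. The $n$th doublet has splitting $\Delta_n=\varepsilon_{2n+1}-\varepsilon_{2n}$ and transition moment $M_n=|z_{2n,2n+1}|$.

In an oriented powder the angle $\varphi$ is random. At zero temperature, with the ac field along $z$, the ground doublet contributes

$$\chi''(\omega)\propto\int_0^{\pi/2}M_0^2\,\delta(\hbar\omega-\Delta_0)\,d\varphi .\tag{3}$$

The singular peaks of the spectrum therefore come from the stationary points of $\Delta_0(\varphi)$.

To state the results, we represent the field by the complex number

$$w=u+iv=(\sqrt K\,s_x+i\sqrt D\,s_y)/\sqrt E .$$

Consider a chain with sites $m=-S,\dots,S$ and bonds $r=-S+\frac12,\dots,S-\frac12$, and define

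$$p(r)=D(J^2-r^2),\qquad q(r)=E|r-w|^2,\qquad t_r=\sqrt{p(r)/q(r)} .\tag{4}$$

The quenching fields are the points $w=r$ [1,10], which we exclude. Let $L$ be the strictly lower triangular matrix, and $d$ the diagonal matrix, given by

$$L_{mm'}=\frac1{m-m'}\prod_{m'<r<m}t_r\quad(m>m'),\qquad d_m=\sum_{r<m}\frac1{w-r}.\tag{5}$$

We write $A=L+L^T$, $B=L-L^T$ and $Z=\sum_{m>m'}L_{mm'}^2$. The eigenvalues of $A$ are $\Lambda_0\ge\Lambda_1\ge\dots$.

*Our first result holds for all $S$, $D$, $E$, $H$ and $\varphi$.* In the orthonormal basis constructed below,

$$[\mathcal H,\,L+d\,]=2\gamma S_z .\tag{6}$$

Consequently the resonances obey the sum rule

$$16\gamma^2\sum_{j<k}\frac{|z_{jk}|^2}{(\varepsilon_k-\varepsilon_j)^2}=Z+\vartheta,\qquad 0\le\vartheta\le J\Big(\sum_r\frac{v}{|w-r|^2}\Big)^2 .\tag{7}$$

Here $Z$ is an explicit rational function of the field components, and $\vartheta=0$ on the hard axis.

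*The second result holds with the same generality.* Let $\eta=\sum_r|w-r|^{-1}$ and $\ell=\sum_{j=1}^{2S-1}1/j$. Then

$$\Lambda_0-2\eta-4\ell-\frac{4\gamma S}{\varepsilon_2-\varepsilon_0}\;\le\;\frac{4\gamma M_0}{\Delta_0}\;\le\;\Lambda_0+\eta ,\tag{8}$$

and, whenever the denominator is positive,

$$\Delta_0\le\frac{4\gamma S}{\Lambda_0-2\eta-4\ell}.\tag{9}$$

For Fe₈ ($D=0.229$ K and $E=0.093$ K [3]) one has $2\eta+4\ell<32$ along the whole medium axis. By comparison, $\Lambda_0\ge L_{S,-S}>10^9$ at zero field.

*The third result concerns large $S$.* Fix $D$ and $E$, and let $(s_x,s_y)/J$ range over a compact subset of the open unit disc. This disc is the whole region in which there are two classical minima. Define

$$M=\sqrt{J^2-s_x^2-s_y^2},\qquad R=\gamma M/K,\qquad r_\pm=Eu/K\pm R .$$

All estimates are uniform on the compact set, and $c$, $C$ denote positive constants independent of $S$. For $n=0$,

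$$\Delta_n=\frac{4\gamma M_n}{\Lambda_n}\left[1+O(e^{-cS})\right],\qquad M_n=M+O(\sqrt S),\tag{10}$$

and $\Delta_0=4\gamma MZ^{-1/2}[1+o(1)]$. Suppose in addition that the compact set avoids the two points $w/J=\pm1$, where the sequence of quenching fields ends. Then Eq. (10) holds for every fixed $n$, and

$$\Delta_n=\frac{4\gamma M}{\sqrt{2\pi}\,n!}\left(\frac{8KR^3}{\sqrt{p(r_+)p(r_-)}}\right)^{n+\frac12}\prod_{r_-<r<r_+}\sqrt{\frac{E\,|r-w|^2}{D(J^2-r^2)}}\;\,[1+o(1)] .\tag{11}$$

The relative errors remain small arbitrarily close to the quenching fields.

*The fourth result concerns the powder.* For every $S$ and fixed $H>0$, $\Lambda_0$ decreases strictly on $0<\varphi<\pi/2$. On any compact subset of the disc, if $S$ is large enough and $|w-r|\ge1/S$ for all bonds, the exact splitting satisfies

$$\frac{\partial\ln\Delta_0}{\partial\varphi}\ \ge\ \frac cS\,(g\mu_BH)^2\sin2\varphi,\qquad 0\le\varphi\le\frac\pi2 .\tag{12}$$

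When the circle of fixed $H$ satisfies these conditions, $\varphi=0$ and $\varphi=\pi/2$ are its only stationary points in this quadrant, and both are nondegenerate. The absorption (3) then has exactly two singularities, each of inverse square root type.

Let us first prove Eq. (6). Following Ref. [10], we rotate to

$$S_3=(\sqrt E\,S_x+\sqrt D\,S_z)/\sqrt K,\qquad S_1=(\sqrt D\,S_x-\sqrt E\,S_z)/\sqrt K .$$

Up to a constant,

$$\mathcal H=(E-D)S_3^2-2EuS_3+\sqrt{DE}\,\big(\{S_1,S_3\}-2uS_1-2vS_y\big),$$

while $2\gamma S_z=2DS_3-2\sqrt{DE}\,S_1$. Both operators are tridiagonal in the eigenbasis $|m\rangle$ of $S_3$. With $r=m+\frac12$, their $(m+1,m)$ elements are $\sqrt{Ep(r)}\,(r-\bar w)$ and $-\sqrt{Ep(r)}$. We choose the phases of the $|m\rangle$ so that the first of these becomes $-b_r$, where $b_r=\sqrt{p(r)q(r)}$. Then $\mathcal H$ is real, with diagonal $a_m=p(m)+q(m)-D/4$, and

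$$2\gamma(S_z)_{mm}=2Dm,\qquad 2\gamma(S_z)_{m+1,m}=\frac{b_r}{r-\bar w}.\tag{13}$$

Since no $b_r$ vanishes, the spectrum is simple. We take all $\psi_j$ real and $\psi_0$ positive.

The commutator $[\mathcal H,L]$ vanishes above the diagonal. For $k=m-m'\ge0$, the relations $b_rt_r=p(r)$ and $b_r/t_r=q(r)$ give

$$\frac{[\mathcal H,L]_{mm'}}{\prod_{m'<r<m}t_r}=(a_m-a_{m'})f_k-\big[p(m+\tfrac12)-p(m'-\tfrac12)\big]f_{k+1}-\big[q(m-\tfrac12)-q(m'+\tfrac12)\big]f_{k-1},$$

where $f_k=1/k$ for $k\ge1$ and $f_k=0$ otherwise. The three differences on the right are, in order,

$$k\,[(E-D)(m+m')-2Eu],\qquad -(k+1)D(m+m'),\qquad (k-1)E(m+m'-2u).$$

The terms therefore cancel for $k\ge2$. The elements that survive are $2Dm$ for $k=0$ and

$$2E(r-u)t_r=\frac{b_r}{r-w}+\frac{b_r}{r-\bar w}$$

for $k=1$. The commutator $[\mathcal H,d]$ has elements $-b_r/(r-w)$ just below the diagonal and $b_r/(r-w)$ just above it. The sum of the two commutators is the matrix (13), which proves Eq. (6).

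Adding and subtracting the adjoint of Eq. (6), we find that

$$W=A+2\,\mathrm{Re}\,d$$

commutes with $\mathcal H$, and that in the energy eigenbasis

$$4\gamma z_{jk}=(\varepsilon_j-\varepsilon_k)\big[B_{jk}+2i(\mathrm{Im}\,d)_{jk}\big].\tag{14}$$

In particular $z_{jj}=0$. In the language of Ref. [12], the bracket is proportional to an adiabatic gauge potential for the longitudinal field. The commutation of $W$ with $\mathcal H$ resembles that of Hilbert-type matrices with tridiagonal ones [13].

The sum rule follows by taking the squared modulus of the bracket. We have $\sum_{j<k}B_{jk}^2=Z$, and the remainder is $\vartheta=2\sum_{j\ne k}(\mathrm{Im}\,d)_{jk}^2$. This is at most $2\,\mathrm{Tr}(\mathrm{Im}\,d-\kappa)^2$ for any real $\kappa$. Choosing $\kappa$ at the middle of the range of $\mathrm{Im}\,d$ gives Eq. (7).

We turn to the bounds. The ranges of $\mathrm{Re}\,d$ and $\mathrm{Im}\,d$ have length at most $\eta$. Also $\|B\|\le\Lambda_0$, because $|B_{mm'}|=A_{mm'}$. Equation (14) then gives the upper bound in Eq. (8).

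For the lower bound, note that all off-diagonal elements of $W$ are positive. By the Perron–Frobenius theorem its largest eigenvalue is simple and has a positive eigenvector. That vector is also an eigenvector of $\mathcal H$, so it is $\psi_0$. Hence $\bar A=\langle\psi_0|A|\psi_0\rangle\ge\Lambda_0-2\eta$. Next, $\sum_{j=1}^{k-1}[j(k-j)]^{-1}\le2\ell/k$ shows that $L^2\le2\ell L$ element by element. Therefore

$$\|B\psi_0\|^2=\|A\psi_0\|^2-4\langle\psi_0|L^2|\psi_0\rangle\ge\bar A^2-4\ell\bar A ,$$

so that $\|B\psi_0\|\ge\Lambda_0-2\eta-4\ell$. On the other hand, Eq. (14) gives

$$\|B\psi_0\|^2\le16\gamma^2\sum_{k\ge1}\frac{|z_{k0}|^2}{(\varepsilon_k-\varepsilon_0)^2},\qquad \sum_k|z_{k0}|^2\le S^2 .$$

Separating the term $k=1$ proves Eq. (8). Replacing every denominator by $\Delta_0^2$ proves Eq. (9).

For the third result we need a lower bound on the levels,

$$\varepsilon_{2n}\ge(2n+1)\gamma M-o(J).\tag{15}$$

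This is part of the harmonic approximation, treated rigorously for general mean-field spin models in Ref. [14]. We give a direct proof that is uniform in the field.

Let $Q=\sqrt K\,X+i\sqrt D\,Y$, so that $Q^\dagger Q=\mathcal H-\gamma S_z$ and $QQ^\dagger=\mathcal H+\gamma S_z$. For an eigenvalue $\mu>0$ of $S_z$, let $V_\mu$ be the subspace $S_z\ge\mu$. Let $e_0(\mu)\le e_1(\mu)\le\dots$ be the eigenvalues of the form $\|Q\phi\|^2$ on $V_\mu$, and let $T:V_\mu\to V_{\mu+1}$ be $Q$ followed by projection. Since $Q^\dagger$ changes $S_z$ by at most one, $T^\dagger=Q^\dagger$ on $V_{\mu+1}$. The spectrum of $T^\dagger T$ is that of $TT^\dagger$ with one zero added. Using $\|Q\phi\|\ge\|T\phi\|$, we obtain

$$e_{k+1}(\mu)\ge e_k(\mu+1)+2\gamma\mu .$$

Thus $e_k(\mu)\ge2k\gamma\mu$, and the form $\mathcal H$ has at most $n$ eigenvalues below $(2n+1)\gamma\mu$ on $V_\mu$. The same holds on the subspace $S_z\le-\mu$.

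To control the region between these subspaces, write $S_z^2-M^2=-\frac14-(S_x+s_x)X-(S_y+s_y)Y$. For a unit vector $\phi$ this gives

$$\|(S_z^2-M^2)\phi\|\le\tfrac14+CJ\langle\phi|\mathcal H|\phi\rangle^{1/2}.\tag{16}$$

States supported in $|S_z|\le M-J^{3/4}$ therefore have energy at least $cJ^{3/2}$.

Now take $\mu=M-2J^{3/4}+O(1)$ and apply the standard localization argument [15]. Choose three functions $\chi_i(S_z)$ supported in the three regions, with $\sum\chi_i^2=1$ and slopes $O(J^{-3/4})$. In the $S_z$ basis $\mathcal H$ is pentadiagonal with elements $O(J^2)$. Hence $\mathcal H-\sum\chi_i\mathcal H\chi_i=\frac12\sum[\chi_i,[\chi_i,\mathcal H]]$ has norm $O(J^{1/2})$. The min–max principle gives Eq. (15).

We next isolate the large elements of $L$. From Eq. (4),

$$p(r)-q(r)=K(r_+-r)(r-r_-).$$

Thus $t_r>1$ precisely between $r_-$ and $r_+$, and

$$|\ln t_r|\ge c\,|r-r_+|\,|r-r_-|/J^2 .\tag{17}$$

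Let $G=\prod_{r_-<r<r_+}t_r$. Let $I_\pm$ be the sets of sites within $R/2$ of $r_\pm$, and let $L_0$ be the block $I_+\times I_-$ of $L$.

Outside this block, the product in Eq. (5) differs from $G$ on a stretch of length about $R/2$ next to $r_+$ or $r_-$. There it either loses factors greater than one or gains factors smaller than one. By Eq. (17) it is at most $Ge^{-cJ}$. Moreover $|w-r|^{-1}\le Ct_r\le Ge^{-cJ}$, since $G$ remains exponentially large when any one factor is removed. Hence

$$\|L-L_0\|+\|d\|\le Ge^{-cJ}.\tag{18}$$

Inside the block the elements are $G\alpha_m\alpha'_{m'}/(m-m')$. Here $\alpha_{m+1}/\alpha_m=t_{m+1/2}$ on $I_+$, $\alpha'_{m+1}/\alpha'_m=1/t_{m+1/2}$ on $I_-$, and both sequences have maximum one. Equation (17) gives

$$\alpha_m\le Ce^{-c(m-r_+)^2/J},\tag{19}$$

and similarly for $\alpha'$.

The common value $p(r_\pm)=q(r_\pm)$ vanishes only if $w=r_\pm=\pm J$. Away from $w/J=\pm1$ it is therefore of order $J^2$, and we can expand $\ln t_r$ about $r_\pm$. On the scale $\sqrt J$, the weights $\alpha^2$ and $\alpha'^2$ then tend to Gaussians of unit height and variances

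$$\sigma_\pm^2=p(r_\pm)/2KR .$$

By Eq. (19) all their moments converge as well.

Let $\lambda_0\ge\lambda_1\ge\dots$ be the singular values of $L_0$, with singular vectors $\xi_k$ on $I_+$ and $\xi'_k$ on $I_-$. The product $\lambda_0\cdots\lambda_n$ is the norm of the matrix of minors of order $n+1$. By Cauchy's determinant formula these minors are, up to a common sign,

$$G^{n+1}\prod_i\alpha_{m_i}\alpha'_{m'_i}\;\frac{\prod_{i<j}(m_j-m_i)(m'_j-m'_i)}{\prod_{i,j}(m_i-m'_j)} .$$

Each factor in the denominator lies between $R$ and $3R$, and equals $2R[1+o(1)]$ where the weights are concentrated. Replacing it by $2R$ makes a relative error $o(1)$ in the Hilbert–Schmidt norm and leaves a matrix of rank one.

The two vectors that form this matrix are the Slater determinants of the functions $\alpha_m(m-r_+)^k$ and $\alpha'_m(m-r_-)^k$, $0\le k\le n$. Their squared norms are asymptotically products of the squared norms $\sqrt{2\pi}\,k!\,\sigma_\pm^{2k+1}$ of monic Hermite polynomials. Dividing the results for successive $n$, we obtain

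$$\lambda_n=\sqrt{2\pi}\,n!\,G\left(\frac{\sigma_+\sigma_-}{4R^2}\right)^{n+\frac12}[1+o(1)].\tag{20}$$

The leading singular vectors of the matrix of minors are $\xi_0\wedge\dots\wedge\xi_n$ and $\xi'_0\wedge\dots\wedge\xi'_n$. It follows that $\xi_k$ and $\xi'_k$, for $k\le n$, lie within $o(1)$ of the space $U_n$ spanned by the $2n+2$ functions above.

For $n=0$ the rank-one approximation needs only Eq. (19) and $\|\alpha\|,\|\alpha'\|\ge1$. It therefore holds near $w/J=\pm1$ too. It gives $\lambda_0\ge cG/J$, $\lambda_1=o(\lambda_0)$ and $Z=\lambda_0^2[1+o(1)]$.

The matrix $L_0+L_0^T$ has eigenvalues $\pm\lambda_k$. For $k\le n$ these are separated from one another, and from the rest of its spectrum, by at least $GJ^{-C}$. By Eq. (18), $\Lambda_k=\lambda_k[1+O(e^{-cJ})]$, and $W$ has nondegenerate eigenvectors

$$\phi_k^\pm=(\xi_k\pm\xi'_k)/\sqrt2+O(e^{-cJ}).\tag{21}$$

Because $W$ commutes with $\mathcal H$, these are exact eigenstates of $\mathcal H$.

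To find which eigenstates they are, write

$$a_m=p(m+\tfrac12)+q(m-\tfrac12)+Km-Eu-E/4 .$$

A vector $\alpha_my_m$ on $I_+$, with $y$ a polynomial, then has the energy form

$$\sum_m\alpha_m^2\Big[p(m+\tfrac12)(y_{m+1}-y_m)^2+(Km-Eu-E/4)\,y_m^2\Big],$$

apart from exponentially small boundary terms. After normalization the second term contributes $KR+o(J)$. The first vanishes if $y$ is constant. For degree at most $n$ it contributes at most $np(r_+)/\sigma_+^2+o(J)=2nKR+o(J)$, as an expansion in Hermite polynomials shows.

The same estimate holds on $I_-$, and $\mathcal H$ does not couple $I_+$ to $I_-$. Since $KR=\gamma M$, the energy on $U_n$ is at most $(2n+1)\gamma M+o(J)$. As $\mathcal H\ge0$, an eigenstate within $o(1)$ of $U_n$ obeys the same bound. Comparison with Eq. (15) shows that the $\phi_k^\pm$ with $k\le n$ are the lowest $2n+2$ states. By induction, $\phi_n^\pm$ is the $n$th doublet. Its energy is $(2n+1)\gamma M+o(J)$, and it lies at least $cJ$ from all other levels.

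Equations (18) and (21) give $|\langle\phi_n^+|B+2i\,\mathrm{Im}\,d|\phi_n^-\rangle|=\lambda_n[1+O(e^{-cJ})]$. Inserting this in Eq. (14) proves the first part of Eq. (10).

For the second part, let $\psi$ be one of the two eigenstates of the doublet. Equation (16) gives $\|S_z\psi\|^2=M^2+O(J^{3/2})$. Also $\|X\psi\|$ and $\|Y\psi\|$ are $O(\sqrt J)$, so $[\mathcal H,S_z]=iD\{Y,S_x\}-iK\{X,S_y\}$ maps $\psi$ to a vector of norm $O(J^{3/2})$. The part of $S_z\psi$ outside the doublet thus has norm $O(\sqrt J)$. Since $z_{jj}=0$, we get $M_n=M+O(\sqrt J)$. Equation (11) now follows from Eq. (20).

Finally we consider the angular dependence. At fixed $H$ the quantity $Ku^2+Dv^2=Eu^2+D|w|^2$ is constant. The derivative with respect to $u^2$ along this curve is

$$\mathcal D=\frac{\partial}{\partial(u^2)}-\frac KD\frac{\partial}{\partial(v^2)},\qquad\text{with}\qquad \frac{\partial}{\partial\varphi}=-\frac{(g\mu_BH)^2}{4EK}\sin2\varphi\;\mathcal D .$$

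Each off-diagonal element of $A$ is a positive constant times a product of factors $(r^2-2ru+|w|^2)^{-1/2}$. At fixed $|w|$ it is log-convex in $u$, and hence convex. The eigenvalue $\Lambda_0$ is the maximum of $\phi^TA\phi$ over nonnegative unit vectors, so it too is convex in $u$ (compare Ref. [16]). It is even in $u$, by the reflection $m\to-m$. It therefore cannot decrease with $u^2$ at fixed $|w|$. Keeping only the contribution from $\mathcal D|w|^2=-E/D$, we find

$$\mathcal D\ln\Lambda_0\ge\frac E{2D}\Big\langle\sum_{m'<r<m}\frac1{|w-r|^2}\Big\rangle>0 .\tag{22}$$

The average is over pairs $m>m'$ with weights $2\phi_mA_{mm'}\phi_{m'}/\Lambda_0$, where $\phi$ is the maximizing vector. This proves the monotonicity of $\Lambda_0$ for every $S$. At large $S$ the weights concentrate on $I_+\times I_-$, so $\mathcal D\ln\Lambda_0\ge c/J$.

To pass from $\Lambda_0$ to $\Delta_0$ we must differentiate the errors in Eq. (10). We use the following estimate. Let $f$ be holomorphic with $|f|\le N$ in a disc of radius $\rho$ about a real point $x_0$. Suppose that $|f|\le\epsilon\le N/2$ on the real diameter, and that $f'(0)=0$ if the disc contains the origin. Then

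$$|f'(x_0)/x_0|\le C\epsilon\rho^{-2}\ln^4(N/\epsilon).\tag{23}$$

Indeed, the Taylor polynomial of degree $k=\lceil\log_2(N/\epsilon)\rceil$ approximates $f$ to within $\epsilon$ in the disc of radius $\rho/2$. Apply Markov's inequality to the polynomial and Cauchy's inequality to the remainder. At real points within $\rho/4$ of $x_0$, this gives $|f'|\le Ck^2\epsilon/\rho$ and $|f''|\le Ck^4\epsilon/\rho^2$. The first bound proves Eq. (23) when $|x_0|\ge\rho/4$, and the second proves it otherwise. We apply Eq. (23) in $u$ and in $v$ separately, noting that $\Delta_0$, $M_0$ and $\Lambda_0$ are even in each.

On the circle $|\zeta-\gamma M|=\gamma M$, which encloses only the ground doublet, $X(\mathcal H-\zeta)^{-1}$ and $Y(\mathcal H-\zeta)^{-1}$ have norms $O(J^{-1/2})$. A change of field adds multiples of $X$ and $Y$ to $\mathcal H$, apart from a constant. The projector $P$ on the doublet therefore has a bounded holomorphic continuation to complex changes of $u$ or $v$ of size $c\sqrt J$. This also continues

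$$M_0^2=\tfrac12\mathrm{Tr}(PS_zPS_z),\qquad \Delta_0^2=2\,\mathrm{Tr}(P\mathcal H^2)-(\mathrm{Tr}\,P\mathcal H)^2 .$$

Take $f=M_0^2/M^2-1$, with $M$ frozen at the center of the disc. Equation (23), with $N=C$, $\epsilon=CJ^{-1/2}$ and $\rho=c\sqrt J$, gives

$$\mathcal D\ln M_0=O(J^{-3/2}\ln^4J).$$

Now take $f=(\Delta_0\Lambda_0/4\gamma M_0)^2-1$ and $\rho=J^{-4}$. Since $|w-r|\ge1/S$, each $(r-u)^2+v^2$ changes in this disc by a relative amount $O(J^{-3})$. Thus $A$ changes by $O(J^{-2}\Lambda_0)$ in norm, and its isolated eigenvalue $\Lambda_0$ continues holomorphically. We may take $N=e^{CJ\ln J}$ and, by Eq. (10), $\epsilon=e^{-cJ}$. Equation (23) shows that $\mathcal Df$ is exponentially small. Altogether,

$$\mathcal D\ln\Delta_0=-\mathcal D\ln\Lambda_0+o(1/J)\le-c/J,$$

which is Eq. (12).

Two special cases serve as checks. For $S=1$ and $H=0$ the only transition induced by $S_z$ has $M_0=1$ and $\Delta_0=E$, while $t_{\pm1/2}^2=8D/E$. Both sides of Eq. (7) then equal $16DK/E^2$. For large integer $S$ and $H=0$, Stirling's formula reduces Eq. (11) to

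$$\Delta_0\simeq\frac{16(DK)^{3/4}J^{3/2}}{\sqrt{\pi E}}\left(\frac{\sqrt K-\sqrt D}{\sqrt K+\sqrt D}\right)^{J},$$

the known zero-field splitting [5].

In summary, the transverse-field resonances of a biaxial spin are governed by the exact identity (6). Equations (7)–(9) hold for any spin, including $S=10$. Equations (10)–(12) are large-$S$ statements, and we have not determined the value of $S$ beyond which Eq. (12) is guaranteed. All the results refer to the quadratic Hamiltonian (1) with the field exactly in the hard plane. A quantitative fit to Fe₈ must also allow for fourth-order anisotropy and for misalignment of the field.

---

[1] A. Garg, Europhys. Lett. **22**, 205 (1993).

[2] W. Wernsdorfer and R. Sessoli, Science **284**, 133 (1999).

[3] E. del Barco, J. M. Hernandez, J. Tejada, N. Biskup, R. Achey, I. Rutel, N. Dalal, and J. Brooks, arXiv:cond-mat/0007265.

[4] S. Takahashi et al., arXiv:0810.1254; arXiv:1107.5057.

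[5] M. Enz and R. Schilling, J. Phys. C **19**, 1765 (1986); **19**, L711 (1986).

[6] A. Garg, arXiv:cond-mat/0003114.

[7] A. Garg, E. Kochetov, K.-S. Park, and M. Stone, J. Math. Phys. **44**, 48 (2003).

[8] H. Hu, J.-L. Zhu, R. Lü, and J.-J. Xiong, arXiv:cond-mat/0005527.

[9] Y.-H. Nie, Y.-H. Jin, J.-Q. Liang, and F.-C. Pu, arXiv:cond-mat/0109016.

[10] E. Keçecioğlu and A. Garg, arXiv:cond-mat/0003319.

[11] S. Ghassemi Tabrizi, arXiv:2607.26308.

[12] M. Kolodrubetz, D. Sels, P. Mehta, and A. Polkovnikov, Phys. Rep. **697**, 1 (2017).

[13] F. A. Grünbaum, Linear Algebra Appl. **43**, 119 (1982); T. Kalvoda and P. Šťovíček, arXiv:1506.01064.

[14] C. Manai and S. Warzel, arXiv:2302.00465.

[15] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[16] J. F. C. Kingman, Quart. J. Math. **12**, 283 (1961).
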